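# Delta-hedged XVA equations under stochastic volatility: mild solutions without the Feller condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brigo, Graceffa and Kalinin characterised pre-default value processes by mild solutions of a semilinear PDE, for bounded payoffs, positive volatility, and a hedge that does not depend on the delta. We remove all three restrictions. We prove existence, uniqueness and a gradient estimate for the delta-hedged equation when the volatility may reach zero. This covers calls and digitals with asymmetric repo rates in the Heston model, with or without the Feller condition. We also show that, under a nonzero repo spread, the zero claim has a nonzero bounded value process exactly when the Feller condition fails. An integrability condition on the hedge excludes these spurious values.

## 1. Introduction

Under a pricing measure, let $S=e^X$ and $V$ solve

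$$
dS_t=r(t)S_t\,dt+\theta(t,V_t)S_t\big(\sqrt{1-\rho(t)^2}\,dW_t+\rho(t)\,dB_t\big),\qquad dV_t=b(t,V_t)\,dt+\eta(t,V_t)\,dB_t. \tag{1}
$$

Here $W,B$ are independent Brownian motions and $r$ is integrable. If $\mathcal L$ is the generator of $(X,V)$, valuation under default, collateral and funding leads to

$$
\partial_tu+\mathcal Lu+F(t,x,v,u,\partial_xu)=0,\qquad u(T,\cdot)=\phi. \tag{2}
$$

In [BGK] the driver contains the repo term $-(r-h_+)H^++(r-h_-)H^-$, where $H$ is the cash position in the stock. There $H$ is a prescribed function of $(t,S,V,u)$. Delta hedging means $H=S\partial_Su=\partial_xu$.

Put $\sigma=|\theta|\sqrt{1-\rho^2}$. In the associated backward SDE the integrand against $W$ has size $\sigma|\partial_xu|$, so the delta-hedged driver has a Lipschitz coefficient of order $1/\sigma$. In the Heston model without the Feller condition, $\int\sigma^{-2}dt=\infty$ with positive probability. The repo spread then cannot be removed by an equivalent change of measure; see [DLR] for this phenomenon.

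### Best previous results

- **The source theorem.** [BGK, Theorem 4.10] assumes that $F$ does not depend on $\partial_xu$, that $\phi$ is bounded, that $u$ is bounded and continuous, and that $V$ and $\theta$ are strictly positive. The implication from mild solutions to value processes also requires the natural filtration. Existence is derived from [Ka].
- **Gradient-dependent mild solutions.** Barrasso and Russo [BR] treat general Markov processes. Their data are square-integrable and their driver is uniformly Lipschitz in the martingale integrand.
- **Nonlinear pricing equations.** Bayer, Qiu and Yao [BQY] allow degenerate, non-Markovian variance, with a driver that is Lipschitz and bounded in $\sqrt V\,\partial_xu$. Delta-dependent XVA equations are treated in one-factor models in [BFP, BCS].
- **Unbounded Lipschitz coefficients.** Weighted-space theories such as [ZLHF], and change-of-measure arguments such as [XXXY], need at least $\int\sigma^{-2}dt<\infty$ when applied here. A non-uniqueness example with a singular coefficient, in an enlarged filtration, appears in [OE].
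- **The linear equation.** It is treated without the Feller condition in [BKX, Lo].

### What is new

Theorem 1 extends the characterisation of [BGK] to delta-dependent drivers, unbounded Borel data, vanishing volatility and general filtrations. Its delta-free case is elementary and overlaps with [BR].

The main contributions are Theorems 2 and 3 and Corollary 4. They give well-posedness without assuming $\int\sigma^{-2}dt<\infty$, for payoffs that may be discontinuous or not square-integrable. They also identify the Feller condition as the exact threshold for uniqueness among bounded value processes. To my knowledge these results are new.

The proofs use several known ideas: conditioning on the volatility path [RT], Picard iteration and linearisation for backward SDEs [EPQ], reflection coupling [LR] and its use for nonlinear gradient bounds [PP, Co], and mixtures of reflection and synchronous coupling [Eb]. Here an arbitrarily small synchronous component is used to absorb the whole delta nonlinearity.

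## 2. Setting and results

### The model

Let $E$ be a Polish space, write $z=(x,v)\in\mathbb R\times E$, and let $\sigma:[0,T]\times E\to[0,\infty)$ be Borel. Let $(\Pi_{s,v})$ be a Borel family of laws of processes $(V_t,A_t)_{t\in[s,T]}$. Here $V$ is càdlàg in $E$, $A$ is real and continuous, and $(V_s,A_s)=(v,0)$.

A *realisation at* $(s,z)$ is a filtered probability space satisfying the usual conditions, with adapted processes $(V,A,W)$ starting from $(v,0,0)$ at time $s$, such that:

**(M)** For every $t\in[s,T]$, given $\mathcal F_t$, the processes $(V_r,A_r-A_t)_{r\ge t}$ and $(W_r-W_t)_{r\ge t}$ are independent. The first has law $\Pi_{t,V_t}$ and the second is a Brownian motion.

We assume that a realisation exists at every $(s,z)$ and that $\sigma_t=\sigma(t,V_t)$ satisfies:

**(N)** $\sigma_t>0$ a.e., and $\int_s^T\sigma_t^2dt<\infty$ a.s.

For processes, "a.e." and "in measure" always refer to $dt\otimes P$. Set

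$$
X_t=x+A_t+\int_s^t\sigma_r\,dW_r,\qquad Z=(X,V),\qquad \Sigma_{t,T}=\int_t^T\sigma_r^2\,dr .
$$

The law of $Z$ depends only on $(s,z)$, and we write $\mathbb E_{s,z}$ for its expectation. The process $Z$ is Markov with respect to $(\mathcal F_t)$, and shifting $x$ shifts $X$ by the same amount.

Model (1), with $\theta\geq0$, has this form with $A=\int(r-\theta^2/2)\,dt+\int\rho\theta\,dB$. If the equation for $V$ has pathwise unique strong solutions, (M) holds in every filtration in which $(W,B)$ is a Brownian motion. In particular, (M) and (N) hold under the pricing measures of [BGK, Theorem 4.10].

### Solutions

Let $\phi(z)$ and $F(t,z,y,p)$ be real Borel functions.

For $\xi\in L^1(\mathcal F_T)$ let $M$ be the càdlàg martingale $\mathbb E[\xi|\mathcal F_t]$. By the Kunita–Watanabe inequality and (N), there is an a.e. unique progressive process $\Delta(\xi)$, the *hedge* of $\xi$, with

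$$
d[M,W]_t=\sigma_t\Delta_t(\xi)\,dt.
$$

It is linear in $\xi$ and satisfies $\sigma^2\Delta(\xi)^2dt\le d[M]^c$.

A *value process* is a progressive pair $(Y,\Delta)$ with the following properties. With $\gamma_t=F(t,Z_t,Y_t,\Delta_t)$, the variables $\phi(Z_T)$ and $\int_s^T|\gamma_t|dt$ are integrable, and

$$
Y_t=\mathbb E\Big[\phi(Z_T)+\int_t^T\gamma_r\,dr\,\Big|\,\mathcal F_t\Big]\ \text{ a.s. for each }t,\qquad \Delta=\Delta\Big(\phi(Z_T)+\int_s^T\gamma_r\,dr\Big). \tag{3}
$$

We always use the càdlàg modification of $Y$.

The first identity is the undiscounted form of equation (VE) in [BGK, Section 4.2]. That equation says that $\Gamma Y+\int(\Gamma\gamma-\Gamma'Y)\,dt$ is a martingale and $Y_T=\phi(Z_T)$, where $\Gamma$ is the discount factor times the survival probability. Since $\Gamma$ is deterministic, positive and absolutely continuous, integration by parts shows that this is equivalent to $Y+\int\gamma\,dt$ being a martingale with the same terminal condition.

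For Borel functions put

$$
\mathcal U[\phi,g](s,z)=\mathbb E_{s,z}\Big[\phi(Z_T)+\int_s^Tg(t,Z_t)\,dt\Big],\qquad D_hu(t,x,v)=\frac{u(t,x+h,v)-u(t,x,v)}h .
$$

Define the Borel function $\partial u$ as $\lim_{m\to\infty}D_{1/m}u$ where this limit exists in $\mathbb R$, and as $0$ elsewhere.

A Borel pair $(u,p)$ is a *mild solution* if, with $g=F(\cdot,u,p)$:

- $\mathcal U[|\phi|,|g|]<\infty$ and $u=\mathcal U[\phi,g]$ everywhere;
- for every starting point, $D_hu(t,Z_t)\to p(t,Z_t)$ in measure as $h\to0$.

If $F$ does not depend on $p$, all conditions on $p$ and $\Delta$ are dropped. The definition of a mild solution is then that of [BGK].

A *weight* is a Borel function $w(t,z)\in[0,\infty]$ such that $\mathcal U[0,w]<\infty$ everywhere and, for some constant $c$,

$$
w(t,x+h,v)\le e^{c|h|}w(t,x,v).
$$

A *terminal weight* $\psi(z)$ is defined in the same way, with $\mathcal U[\psi,0]<\infty$. A function is *tame* if its absolute value is bounded by a weight, or by a terminal weight in the case of a payoff. A process $Y$ is *dominated* if, for some such $\psi,w$, we have $|Y_t|\le\mathcal U[\psi,w](t,Z_t)$ a.s. for each $t$. Bounded functions are tame and bounded processes are dominated.

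### Results

**Theorem 1 (characterisation).** Let $u,p$ be Borel. If $F$ depends on $p$, assume that $\phi$ and $F(\cdot,u,p)$ are tame. The following are equivalent.

- (a) $(u,p)$ is a mild solution.
- (b) For every $(s,z)$, the pair $(u,p)(t,Z_t)$ is a value process in some realisation at $(s,z)$.
- (c) The same holds in every realisation.

For the remaining results we assume:

**(L)** $|F(t,z,y,p)-F(t,z,y',p')|\le\ell(t)(|y-y'|+|p-p'|)$, where $\ell:[0,T]\to(0,\infty)$ is Borel and $\Lambda=\int_0^T\ell\,dt<\infty$.

A value process is *admissible* if $\ell(t)(|Y_t|+|\Delta_t|)\le w(t,Z_t)$ a.e. for some weight $w$. It need not be a function of $(t,Z_t)$.

**Theorem 2 (uniqueness and its failure).** Fix a realisation.

1. There is at most one admissible value process.
2. If $\int_s^T\ell^2\sigma^{-2}dt<\infty$ a.s., there is at most one value process with $Y$ dominated. No bound on $\Delta$ is needed.
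3. Suppose that $I_t=\int_s^t\sigma_r^{-2}dr$ is a.s. continuous as a $[0,\infty]$-valued process and that $P(I_T=\infty)>0$. Let $\phi=0$ and $F=\mu_+p^+-\mu_-p^-$ with constants $(\mu_+,\mu_-)\ne(0,0)$. Then there is a continuum of value processes with $Y$ bounded.

For $x'\le x$ put $d(x,x')=(x-x')+(e^x-e^{x'})$.

**Theorem 3 (existence and gradient estimate).** Suppose that there are $C_0\ge1$, $C_1,J\ge0$ and $\alpha\in[0,1]$ such that, for all arguments and all $x'<x$:

- **(E1)** $\mathbb E_{s,z}e^{X_t}\le C_0e^x$.
- **(E2)** $|\phi(z)|\le C_0(1+e^x)$ and $|F(t,z,0,0)|\le C_0\ell(t)(1+e^x)$.
- **(E3)** $|\phi(x,v)-\phi(x',v)|\le C_1d(x,x')+J(x-x')^\alpha$ and $|F(t,x,v,y,p)-F(t,x',v,y,p)|\le C_1\ell(t)d(x,x')$.
- **(E4)** $\mathbb E_{s,z}\int_s^T\ell(t)K(t,V_t)\,dt<\infty$, where $K(t,v)=\mathbb E_{t,0,v}\big[(2\pi\Sigma_{t,T})^{-(1-\alpha)/2}\big]$.

Then there is a mild solution $(u,\partial u)$ such that $|u|\le C(1+e^x)$ and, for $t<T$,

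$$
|u(t,x,v)-u(t,x',v)|\le e^\Lambda JK(t,v)(x-x')+e^{2\Lambda}(1+\Lambda)C_0C_1\,d(x,x'). \tag{4}
$$

The function $u$ is unique among mild solutions with $\ell(|u|+|p|)$ tame. In every realisation, $(u,\partial u)(t,Z_t)$ is the unique admissible value process.

In model (1), (E1) is automatic because the discounted price is a positive local martingale. Condition (E4) is empty when $\alpha=1$. So payoffs that are Lipschitz in $S$, such as calls, need no assumption on the volatility beyond (M) and (N), even if the discounted price is a strict local martingale.

**Corollary 4 (Heston).** In (1) let $\theta=\sqrt v$, let $\rho\in(-1,1)$ be constant, and let
$$dV=(a-\kappa V)\,dt+\nu\sqrt V\,dB$$
on $E=[0,\infty)$, with $a,\nu>0$ and $\kappa\in\mathbb R$. Let $\ell$ be constant.

1. Conditions (M), (N), (E1) and (E4) hold with $\alpha=0$, and
$$
K(t,v)\le C\Big(1+\frac1{\sqrt{(T-t)(v+T-t)}}\Big). \tag{5}
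$$
Thus, for drivers satisfying (L), (E2) and (E3), Theorem 3 applies to every sum of a bounded Borel payoff and a Lipschitz function of $S_T$.
2. Let $v>0$ and $s<T$, and take $\phi,F$ as in Theorem 2(3). Then zero is the only value process with $Y$ bounded if and only if $2a\ge\nu^2$.

**Corollary 5 (classical solutions).** Assume the hypotheses of Theorem 3 in model (1). Let $O\subset(0,T)\times\mathbb R\times(0,\infty)$ be open. Suppose that on $O$ the coefficients are locally Hölder continuous, $\sigma\eta\ne0$ and $K$ is locally bounded. Suppose also that $F$ is locally Hölder continuous on $O\times\mathbb R^2$. Then $u\in C^{1,2}(O)$ and $u$ satisfies the differential equation in (2) on $O$.

## 3. Three lemmas

Let $\mathcal G$ be the $\sigma$-field generated by $(V,A)$, and put $\mathcal H_t=\mathcal F_t\vee\mathcal G$. By (M), $W$ is an $(\mathcal H_t)$-Brownian motion. Given $\mathcal G$, the variable $X_t$ is therefore Gaussian, with positive variance when $t>s$. This gives the following fact.

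**(D)** For a Borel set $\mathcal N$, we have $(t,Z_t)\notin\mathcal N$ a.e. if and only if, for a.e. $(t,\omega)$, the set $\{x:(t,x,V_t)\in\mathcal N\}$ is Lebesgue-null.

Let $\xi\in L^1(\mathcal F_T)$, and let $\gamma$ be progressive with $\mathbb E\int_s^T|\gamma|dt<\infty$. The *linear process with data* $(\xi,\gamma)$ is

$$
Y_t=M_t-\int_s^t\gamma_r\,dr,\qquad M_t=\mathbb E\Big[\xi+\int_s^T\gamma_r\,dr\,\Big|\,\mathcal F_t\Big].
$$

Its hedge is $\Delta=\Delta(M_T)$. The process $Y$ is of class (D). Value processes and their differences are linear processes.

**Lemma 6.** Every linear process satisfies

$$
\mathbb E\int_s^T\frac{\sigma_t^2\Delta_t^2}{(1+Y_t^2)^{3/2}}\,dt\le2\mathbb E|\xi|+2\mathbb E\int_s^T(|Y_t|\wedge1)|\gamma_t|\,dt. \tag{6}
$$

In particular, if $\xi_j\to\xi$ in $L^1$, then $\Delta(\xi_j)\to\Delta(\xi)$ in measure.

*Proof.* The function $f(y)=\sqrt{1+y^2}-1$ satisfies $0\le f\le|y|$, $|f'|\le|y|\wedge1$ and $f''=(1+y^2)^{-3/2}$. By convexity the jump terms in Itô's formula are nonnegative, so

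$$
\tfrac12\int_s^tf''(Y)\sigma^2\Delta^2\,dr\le|Y_t|+\int_s^t(|Y|\wedge1)|\gamma|\,dr-\int_s^tf'(Y_-)\,dM .
$$

Localise the last term, take expectations and use the class (D) property. This gives (6). For the last assertion use the data $(\xi_j-\xi,0)$, for which $Y\to0$ in $L^1(dt\otimes P)$, and recall (N). ∎

**Lemma 7 (the hedge is the derivative).** Let $\phi,g$ be tame, and put $u=\mathcal U[\phi,g]$ and $\xi=\phi(Z_T)+\int_s^Tg(t,Z_t)dt$. Then $D_hu(t,Z_t)\to\Delta_t(\xi)$ in measure as $h\to0$. If $\phi,g$ are bounded, then $\Delta_t(\xi)=\partial u(t,Z_t)$ a.e.

*Proof.* Write $f^h(x,v)=h^{-1}\int_0^hf(x+y,v)\,dy$ and $\xi^h=\phi^h(Z_T)+\int_s^Tg^h(t,Z_t)dt$. We claim that

$$
\Delta_t(\xi^h)=D_hu(t,Z_t)\quad\text{a.e.} \tag{7}
$$

First let $\phi,g$ be bounded. Take $\vartheta_t=\vartheta_*1_{(t_1,t_2]}(t)1_{\{\sigma_t\le N\}}$, with $\vartheta_*$ bounded and $\mathcal F_{t_1}$-measurable. For $r>t_1$, given $\mathcal H_{t_1}$, the pair $(X_r,\int_s^T\vartheta\,dW)$ is Gaussian with covariance $\int_s^r\vartheta\sigma\,dt$, and its second component is centred. For bounded Borel $f$, the function $f^h$ is Lipschitz in $x$ with a.e. derivative $D_hf$. Gaussian integration by parts gives

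$$
\mathbb E\Big[f^h(Z_r)\int_s^T\vartheta\,dW\Big]=\mathbb E\Big[D_hf(Z_r)\int_s^r\vartheta_t\sigma_t\,dt\Big].
$$

For $r\le t_1$ both sides vanish. Apply this to $\phi$ and to $g(r,\cdot)$. Translation invariance gives $D_hu=\mathcal U[D_h\phi,D_hg]$, so Fubini's theorem and the Markov property yield

$$
\mathbb E\int_s^T\vartheta\sigma\Delta(\xi^h)\,dt=\mathbb E\Big[\xi^h\int_s^T\vartheta\,dW\Big]=\mathbb E\int_s^T\vartheta_t\sigma_tD_hu(t,Z_t)\,dt .
$$

These test processes determine a progressive process a.e. on $\{\sigma\le N\}$. Since $N$ is arbitrary, (7) follows.

For tame data, truncate $\phi$ and $g$. The corresponding $\xi^h$ converge in $L^1$ and the corresponding $D_hu$ converge pointwise. Lemma 6 then gives (7).

By Lebesgue's differentiation theorem, the existence of the conditional densities, and domination by the weights, $\xi^h\to\xi$ in $L^1$. Lemma 6 and (7) prove the first assertion.

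For bounded data the $\xi^h$ are uniformly bounded, so (7) gives
$$\sup_h\mathbb E\int_s^T\sigma_t^2|D_hu(t,Z_t)|^2dt<\infty.$$
Condition on $\mathcal G$ and apply Fatou's lemma. The conditional density of $X_t$ is positive and continuous. Hence, for a.e. $(t,\omega)$, a subsequence of $D_{1/m}u(t,\cdot,V_t)$ is bounded in $L^2_{\rm loc}$.

So $u(t,\cdot,V_t)$ agrees Lebesgue-a.e. with a locally absolutely continuous function, and $D_{1/m}u(t,x,V_t)$ converges for a.e. $x$. By (D) and the first assertion, $\Delta_t(\xi)=\partial u(t,Z_t)$ a.e. ∎

**Lemma 8 (change of drift).** Let $Y$ be a linear process, let $\hat B$ be an $(\mathcal F_t)$-Brownian motion, and write $d[M,\hat B]=\zeta\,dt$. Fix $t_0\in[s,T]$ and a stopping time $\tau\in[t_0,T]$. Suppose that

$$
|\gamma|\le\ell|Y|+k|\zeta|+q\quad\text{a.e. on }[t_0,\tau],
$$

where $k,q\ge0$ are progressive and a.e. finite, and $\int_{t_0}^\tau k^2dt$ is bounded.

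(a) There is a progressive $\lambda$ with $|\lambda|\le k1_{[t_0,\tau]}$ such that the probability measure $Q=\mathcal E(\int\lambda\,d\hat B)_T\cdot P$ satisfies

$$
\mathbb E|Y_{t_0}|\le e^\Lambda\,\mathbb E^Q\Big[|Y_\tau|+\int_{t_0}^\tau q_t\,dt\Big], \tag{8}
$$

provided $Y$ is of class (D) under $Q$.

(b) Let $\hat B=W$ and $k\sigma\le\ell$. Under $Q$, the triple $(V,A,W-\int\lambda\,dt)$ is a realisation at $(s,z)$. Its state process $Z^Q=(X^Q,V)$ satisfies $|X-X^Q|\le\Lambda$. If $Y$ is dominated, with weights $\psi,w$ and constant $c$, then

$$
|Y_t|\le e^{c\Lambda}\,\mathbb E^Q\Big[\psi(Z^Q_T)+\int_s^Tw(r,Z_r^Q)\,dr\,\Big|\,\mathcal F_t\Big]\quad\text{for all }t\text{, a.s.} \tag{9}
$$

In particular, $Y$ is then of class (D) under $Q$.

*Proof.* (a) On $[t_0,\tau]$, multiply the three terms of the assumed bound by $\gamma/(\ell|Y|+k|\zeta|+q)$, with $0/0=0$. This gives $\gamma=\beta Y+\lambda\zeta+q'$ with $|\beta|\le\ell$, $|\lambda|\le k$ and $|q'|\le q$. Set $\lambda=0$ elsewhere.

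By Novikov's criterion $Q$ is a probability measure, and it equals $P$ on $\mathcal F_{t_0}$. By Girsanov's theorem $M-\int\lambda\zeta\,dt$ is a $Q$-local martingale. So is $e^{\int_{t_0}^\cdot\beta}Y+\int_{t_0}^\cdot e^{\int_{t_0}^t\beta}q'_t\,dt$ on $[t_0,\tau]$. Localisation gives (8).

(b) The density process is also an $(\mathcal H_t)$-martingale. Thus $W-\int\lambda\,dt$ is an $(\mathcal H_t)$-Brownian motion under $Q$. For bounded $\mathcal G$-measurable $\Xi$, Bayes' formula and conditioning on $\mathcal H_t$ give $\mathbb E^Q[\Xi|\mathcal F_t]=\mathbb E[\Xi|\mathcal F_t]$. These two facts are (M) under $Q$.

Next, $|X-X^Q|=|\int\sigma\lambda\,dt|\le\Lambda$. Hence $\mathcal U[\psi,w](t,Z_t)\le e^{c\Lambda}\mathcal U[\psi,w](t,Z_t^Q)$. The Markov property under $Q$ gives (9) for each $t$, and right-continuity gives it for all $t$ simultaneously. ∎

## 4. Proofs of Theorems 1 and 2

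**Proof of Theorem 1.** Put $g=F(\cdot,u,p)$. Assume (a). In any realisation, the Markov property gives the first identity in (3). When $F$ depends on $p$, Lemma 7 identifies $p(t,Z_t)$ with the hedge. So (c) holds, and (c) implies (b).

Assume (b). Taking expectations in (3) at $t=s$ gives $u=\mathcal U[\phi,g]$ everywhere, with the required integrability. When $F$ depends on $p$, Lemma 7 gives $D_hu(t,Z_t)\to\Delta_t=p(t,Z_t)$ in measure. So (a) holds. ∎

From now on let

$$
\chi_n(t,v)=1_{\{\sigma(t,v)\ge1/n,\ \ell(t)\le n\}}.
$$

By (N), $\chi_n(t,V_t)\uparrow1$ a.e. Also $\chi_n\ell/\sigma\le n^2$, with $0/0=0$.

**Proof of Theorem 2.** In parts 1 and 2, let $Y$ be the difference of two value processes. It is a linear process with data $(0,\gamma)$ and hedge $\Delta$, where $|\gamma|\le\ell(|Y|+|\Delta|)$. It suffices to prove $Y=0$, since (6) then gives $\Delta=0$.

*Part 1.* For some weight $w$ we have $\ell(|Y|+|\Delta|)\le w(t,Z_t)$. Hence $Y$ is dominated by $\mathcal U[0,w]$. Apply Lemma 8 with
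$$\hat B=W,\qquad \tau=T,\qquad k=\chi_n\ell/\sigma,\qquad q=(1-\chi_n)w(t,Z_t).$$
The law of $Z^Q$ under $Q$ is the law of $Z$ under $P$, and $\chi_n$ does not depend on $x$. Therefore

$$
\mathbb E|Y_{t_0}|\le e^{(1+c)\Lambda}\,\mathbb E_{s,z}\int_s^T(1-\chi_n(t,V_t))\,w(t,Z_t)\,dt\longrightarrow0 .
$$

*Part 2.* Apply Lemma 8 with $\hat B=W$, $k=\ell/\sigma$, $q=0$ and $\tau_n=T\wedge\inf\{t\ge t_0:\int_{t_0}^tk^2dr\ge n\}$. The event $\{\tau_n<T\}$ is determined by $V$, and $Y_T=0$. By (8), (9) and optional sampling,

$$
\mathbb E|Y_{t_0}|\le e^{(1+c)\Lambda}\,\mathbb E_{s,z}\Big[\Big(\psi(Z_T)+\int_s^Tw(t,Z_t)\,dt\Big)1_{\{\tau_n<T\}}\Big]\longrightarrow0 .
$$

*Part 3.* Choose a nonzero $\mu\in\{\mu_+,\mu_-\}$. We first construct a value process for the linear driver $\mu p$.

Let $\Omega_\infty=\{I_T=\infty\}$, $\tau_n=T\wedge\inf\{t:I_t\ge n\}$ and $\tau=\lim\tau_n$. By continuity of $I$, we have $I_{\tau_n}=n$ on $\Omega_\infty$. Off $\Omega_\infty$, we have $\tau_n=T$ for large $n$. On each interval $[s,\tau_n]$ solve the Lipschitz equation

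$$
dR=\frac\mu\sigma\,dW+\mu^2\Big(\frac1{1+e^{-R}}-\frac32\Big)dI,\qquad R_s=0 .
$$

Put $L_t=(1+e^{-R_t})^{-1}$ when $I_t<\infty$, and $L_t=0$ otherwise. Itô's formula gives

$$
dL=L(1-L)\Big(\frac\mu\sigma\,dW-\mu^2\,dI\Big)\quad\text{on }[s,\tau_n].
$$

We have $R\le\mu\int\sigma^{-1}dW-\mu^2I/2$. By the strong law for continuous local martingales, $R_t\to-\infty$ as $t\uparrow\tau$ on $\Omega_\infty$. Thus $L$ is continuous, and $L_T=0$ on $\Omega_\infty$.

Let $m_t=P(\Omega_\infty|\mathcal F_t)$. Since $\Omega_\infty\in\mathcal G$, the product $mW$ is a martingale, so $[m,W]=0$. Define

$$
Y=mL,\qquad\Delta=\mu\sigma^{-2}mL(1-L),\qquad M=Y+\int_s^\cdot\mu\Delta\,dt .
$$

Then $0\le Y\le1$, $Y_T=0$ and $Y_s=P(\Omega_\infty)/2>0$.

On $[s,\tau_n]$ we have $dM=L\,dm+\sigma\Delta\,dW$, and $M$ is bounded there. So $M^{\tau_n}$ is a martingale. As $\mu\Delta\ge0$, monotone convergence gives $\mathbb E\int_s^T\mu\Delta\,dt\le1$. Moreover $M_{t\wedge\tau_n}\to M_t$ a.s., so $M$ is a martingale by dominated convergence. It is constant after $\tau$, and therefore $d[M,W]=\sigma\Delta\,dt$ on all of $[s,T]$.

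Thus every real multiple of $(Y,\Delta)$ is a value process for the driver $\mu p$. The process $\Delta$ has constant sign. If $\mu=\mu_+$, take the multiples with nonnegative hedge; otherwise take those with nonpositive hedge. Along these, $F$ agrees with $\mu p$. ∎

## 5. Proof of Theorem 3

Let $T_n(y)=(-n)\vee(y\wedge n)$, $\phi_n=T_n\phi$ and $F_n=\chi_nT_nF$. These data are bounded and satisfy (L), (E2) and (E3) with the original constants. Moreover

$$
|F_n(t,z,y,p)-F_n(t,z,y',p')|\le\chi_n\ell\,(|y-y'|+|p-p'|)\le n|y-y'|+n^2\sigma|p-p'|. \tag{10}
$$

Constants $C$ below do not depend on $n$.

### Step 1. The approximate equations

Fix $n$. Define Borel functions by
$$g^0=0,\qquad u^j=\mathcal U[\phi_n,g^j],\qquad g^{j+1}=F_n(\cdot,u^j,\partial u^j).$$
The $g^j$ are bounded by $n$. By Lemma 7, the linear process $u^j(t,Z_t)$ has hedge $\partial u^j(t,Z_t)$ in every realisation.

Fix a realisation and put $\|\gamma\|^2=\mathbb E\int_s^Te^{\beta t}\gamma_t^2dt$ with $\beta=16n^4$. For a linear process with bounded data $(0,\gamma)$, Itô's formula for $e^{\beta t}Y_t^2$ gives

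$$
\tfrac\beta2\|Y\|^2+\|\sigma\Delta\|^2\le\tfrac2\beta\|\gamma\|^2. \tag{11}
$$

By (10) and (11), $\|g^{j+1}-g^j\|\le\frac12\|g^j-g^{j-1}\|$, where functions are evaluated at $(t,Z_t)$. So in every realisation $g^j$ converges, a.e. and in norm, to the same bounded Borel function $g_n=\limsup_jg^j$.

Put $u_n=\mathcal U[\phi_n,g_n]$. Lemma 7, (10) and (11) show that $g_n=F_n(\cdot,u_n,\partial u_n)$ a.e. along $Z$. Thus $(u_n,\partial u_n)(t,Z_t)$ is a value process for $(\phi_n,F_n)$ in every realisation, and $u_n$ is bounded.

### Step 2. Growth

Apply Lemma 8 on $[s,T]$ with $\hat B=W$, $k=\chi_n\ell/\sigma$ and $q=C_0\ell(1+e^X)$. By (E1) and Lemma 8(b), $\mathbb E^Qe^{X_t}\le e^\Lambda C_0e^x$. Hence

$$
|u_n(s,x,v)|\le C(1+e^x). \tag{12}
$$

### Step 3. Each $u_n$ satisfies (4)

Fix $s<T$, $v$ and $h=x-x'>0$. Take the product of a realisation with a Wiener space carrying two independent Brownian motions $B^1,B^2$ started at time $s$. The completed product filtration is right-continuous, since its factors are independent and right-continuous. Define $\mathcal H_t$ from this filtration as before.

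Fix $\varepsilon\in(0,1)$ and put $\bar\varepsilon=\sqrt{1-\varepsilon^2}$. Let $G$ be the process $h+2\bar\varepsilon\int_s^\cdot\sigma\,dB^1$, stopped at its first zero $\tau_0$. Define

$$
\tilde B^1=\int_s^\cdot(1_{\{t>\tau_0\}}-1_{\{t\le\tau_0\}})\,dB_t^1,\qquad W=\bar\varepsilon B^1+\varepsilon B^2,\qquad W'=\bar\varepsilon\tilde B^1+\varepsilon B^2 .
$$

By Lévy's theorem, $W$ and $W'$ are $(\mathcal H_t)$-Brownian motions. So $(V,A,W)$ and $(V,A,W')$ are realisations at $(s,x,v)$ and $(s,x',v)$. Their log-prices satisfy $X-X'=G\ge0$. Let $(Y,\Delta)$ and $(Y',\Delta')$ be the value processes from Step 1, with bounded martingales $M$ and $M'$.

*The bracket with $B^2$.* Put $W^\perp=\bar\varepsilon B^2-\varepsilon B^1$. Its increments after time $t$ are independent of the $\sigma$-field generated by $\mathcal H_t$ and the whole path of $W$. The variable $M_T$ is a function of $(V,A,W)$. Hence $MW^\perp$ is a martingale and $[M,W^\perp]=0$.

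Since $B^2=\varepsilon W+\bar\varepsilon W^\perp$, we get $d[M,B^2]=\varepsilon\sigma\Delta\,dt$. The same argument with $\tilde B^1$ in place of $B^1$ applies to $M'$. Thus

$$
d[M-M',B^2]=\varepsilon\sigma(\Delta-\Delta')\,dt .
$$

*Removing the nonlinearity.* Apply Lemma 8(a) to the bounded process $Y-Y'$, with $\hat B=B^2$, $k=\chi_n\ell/(\varepsilon\sigma)$ and $q=C_1\ell\,d(X,X')$. This gives

$$
|Y_s-Y'_s|\le e^\Lambda\,\mathbb E^Q\Big[JG_T^\alpha1_{\{G_T>0\}}+C_1d(X_T,X'_T)+C_1\int_s^T\ell(t)\,d(X_t,X'_t)\,dt\Big]. \tag{13}
$$

The density of $Q$ is an $(\mathcal H_t)$-martingale starting at $1$. So the law of $(V,A,B^1,B^2-\int\lambda\,dt)$ under $Q$ is the law of $(V,A,B^1,B^2)$ under $P$. In particular, the law of $G$ is unchanged. Under $Q$, the pair $(X,X')$ differs from a pair with its original law by the common shift $\int\varepsilon\sigma\lambda\,dt$, which is bounded by $\Lambda$.

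*The three expectations.* Under $P$ and given $\mathcal G$, the process $G$ is an absorbed Brownian motion with the deterministic clock $4\bar\varepsilon^2\int_s^\cdot\sigma^2dt$. Hence $\mathbb E[G_t|\mathcal G]=h$, and the reflection principle gives

$$
P(G_T>0\,|\,\mathcal G)\le\frac h{\bar\varepsilon\sqrt{2\pi\Sigma_{s,T}}}.
$$

By Hölder's inequality, $\mathbb E[G_T^\alpha1_{\{G_T>0\}}|\mathcal G]\le h^\alpha P(G_T>0|\mathcal G)^{1-\alpha}$. Therefore

$$
\mathbb E^Q\big[G_T^\alpha1_{\{G_T>0\}}\big]\le\bar\varepsilon^{\,\alpha-1}hK(s,v).
$$

Under $P$, the variables $X_t-x$ and $X_t'-x'$ have the same law. So (E1) gives $\mathbb E[e^{X_t}-e^{X'_t}]\le C_0(e^x-e^{x'})$. Allowing for the common shift,
$$\mathbb E^Qd(X_t,X_t')\le e^\Lambda C_0\,d(x,x').$$

Insert these bounds into (13) and let $\varepsilon\downarrow0$. The left side is $|u_n(s,x,v)-u_n(s,x',v)|$, which does not depend on $\varepsilon$. This proves (4) for $u_n$.

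### Step 4. Convergence of $u_n$

Put $f_n=F(\cdot,u_n,\partial u_n)$. By (12) and Step 3, for a suitable $C$,

$$
\ell(|u_n|+|\partial u_n|)+|f_n|\le w:=C\ell(t)\big(1+e^x+K(t,v)\big). \tag{14}
$$

By (E1) and (E4), $w$ is a weight and $\psi=C_0(1+e^x)$ is a terminal weight, both with $c=1$.

For $m\ge n$ we have $|\phi_n-\phi_m|\le\psi1_{\{\psi>n\}}$ and

$$
|\chi_nT_nf_n-\chi_mT_mf_m|\le\chi_n|f_n-f_m|+\big(2\cdot1_{\{w>n\}}+1-\chi_n\big)w .
$$

Apply Lemma 8 to $(u_n-u_m)(t,Z_t)$, with $\hat B=W$, $k=\chi_n\ell/\sigma$ and $q$ equal to the last term. We obtain

$$
|u_n-u_m|(s,z)\le e^{2\Lambda}\,\mathcal U\Big[\psi1_{\{e^\Lambda\psi>n\}},\ \big(2\cdot1_{\{e^\Lambda w>n\}}+1-\chi_n\big)w\Big](s,z).
$$

The right side tends to $0$ by dominated convergence. So $u_n$ converges pointwise to a Borel function $u$, which satisfies (4) and (12).

### Step 5. Convergence of the hedges

Fix a realisation and apply (6) to $(u_n-u_m)(t,Z_t)$. The right side of (6) is at most

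$$
2\mathbb E|\phi_n-\phi_m|(Z_T)+4\mathbb E\int_s^T\big((|u_n-u_m|\wedge1)\,w\big)(t,Z_t)\,dt,
$$

which tends to $0$ as $n,m\to\infty$. By (N), the sequence $\partial u_n(t,Z_t)$ is Cauchy in measure. Pass to a subsequence that converges a.e.

By (D) and (E4), for a.e. $(t,\omega)$ we have $K(t,V_t)<\infty$ and $\partial u_n(t,x,V_t)$ converges for Lebesgue-a.e. $x$. For such $(t,\omega)$ the functions $u_n(t,\cdot,V_t)$ are locally Lipschitz, uniformly in $n$. We may therefore pass to the limit in

$$
u_n(t,x,V_t)-u_n(t,x',V_t)=\int_{x'}^x\partial u_n(t,y,V_t)\,dy .
$$

This identifies the limit of the derivatives as $\partial u(t,\cdot,V_t)$. By (D), $\partial u_n(t,Z_t)\to\partial u(t,Z_t)$ a.e.

Now (14) and dominated convergence give $u=\mathcal U[\phi,F(\cdot,u,\partial u)]$ at the arbitrary starting point $(s,z)$. Local Lipschitz continuity and (D) give $D_hu(t,Z_t)\to\partial u(t,Z_t)$ in measure. So $(u,\partial u)$ is a mild solution.

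By (4) and (12), this pair also satisfies the bound (14). Theorem 1 shows that it defines an admissible value process in every realisation, and this process is unique by Theorem 2(1).

Finally, let $(\tilde u,\tilde p)$ be a mild solution with $\ell(|\tilde u|+|\tilde p|)$ tame. Then $F(\cdot,\tilde u,\tilde p)$ is tame by (L), (E1) and (E2). By Theorem 1 it also defines an admissible value process. Uniqueness at $t=s$ gives $\tilde u=u$. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 4.** We use the following standard facts about the square-root process [JYC, Chapter 6]. It has pathwise unique strong solutions. From $v>0$, it hits zero within a given positive time with positive probability if and only if $2a<\nu^2$. For $t>s$,

$$
\mathbb E_{s,z}e^{-\lambda V_t}\le(1+\lambda c_t)^{-2a/\nu^2},\qquad c_t=\frac{\nu^2}2\int_0^{t-s}e^{-\kappa r}dr. \tag{15}
$$

With $h=T-t$,

$$
\mathbb E_{t,z}e^{-q^2\int_t^TV_rdr}=e^{-v\Psi(h)-a\int_0^h\Psi(r)dr},\qquad\Psi'=q^2-\kappa\Psi-\tfrac{\nu^2}2\Psi^2,\quad\Psi(0)=0. \tag{16}
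$$

*Part 1.* Conditions (M) and (E1) were noted in Section 2. By (15), $V_t>0$ a.s. for each $t>s$, so (N) holds.

Choose $c\in(0,\frac14]$ with $|\kappa|cT+\nu^2c^2/2\le\frac12$. Let $q\ge1/T$. The function $\Psi$ is increasing, and $\Psi'\ge q^2/2$ as long as $\Psi\le cq$. Hence $\Psi(r)\ge\min(q^2r/2,cq)$.

It follows that the expectation in (16) is at most $e^{-cvhq^2}$ for $1/T\le q\le1/h$, and at most $e^{-cq(v+ah/2)}$ for $q\ge1/h$. Using $y^{-1/2}=\frac2{\sqrt\pi}\int_0^\infty e^{-q^2y}dq$, we obtain

$$
K(t,v)\le C\Big(\frac1T+\min\Big(\frac1h,\frac1{\sqrt{vh}}\Big)+\frac1{v+h}\Big),
$$

which implies (5).

Take $0<\delta<\min(\frac12,2a/\nu^2)$. By (5), $K(t,v)\le C(1+v^{-\delta}(T-t)^{\delta-1})$. Integrating (15) against $\lambda^{\delta-1}d\lambda$ gives $\mathbb EV_t^{-\delta}\le Cc_t^{-\delta}$, which is bounded on $[(s+T)/2,T]$. On $[s,(s+T)/2]$ the function $K$ is bounded, by (5). This proves (E4).

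*Part 2.* If $2a\ge\nu^2$, then $V$ is continuous and strictly positive, so Theorem 2(2) applies.

Otherwise, the first zero $\tau_0$ of $V$ satisfies $P(\tau_0\le T)>0$. Before $\tau_0$,

$$
d\log V=\big((a-\nu^2/2)V^{-1}-\kappa\big)dt+\nu V^{-1/2}dB .
$$

On the event that $\tau_0\le T$ and $\int_s^{\tau_0}V^{-1}dt<\infty$, the process $\log V$ would have a finite limit at $\tau_0$. That event is therefore null. So $I$ is continuous in $[0,\infty]$ and $P(I_T=\infty)>0$, and Theorem 2(3) applies. ∎

**Proof of Corollary 5.** Let $\mathcal C$ be the product of a time interval and a ball, with closure in $O$. On $\mathcal C$ the operator $\mathcal L$ is uniformly elliptic with Hölder coefficients. We use three standard facts [LSU, Chapters II–IV], [Kr, Section 2.10]. Boundary data are prescribed on the terminal and lateral boundary.

- For bounded $g$ and $4<q<\infty$, the equation $(\partial_t+\mathcal L)u_1=-g$ with zero boundary data has a solution in $W_q^{1,2}(\mathcal C)$. Such functions and their spatial gradients are Hölder continuous, and Itô's formula applies to them.
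- For continuous boundary data, the homogeneous equation has a classical solution that is continuous up to the boundary. Its interior Schauder norms are bounded in terms of the supremum of the data.
- A $W^{1,2}_{q,\rm loc}$ solution with a locally Hölder right side is $C^{1,2}$.

Put $g=F(\cdot,u,\partial u)$. By (4), both $u$ and $g$ are bounded on the closure of $\mathcal C$. Let $\tau$ be the exit time from $\mathcal C$. The strong Markov property of (1) and Itô's formula give

$$
u(s,z)=u_1(s,z)+\mathbb E_{s,z}u(\tau,Z_\tau).
$$

For continuous $f$, the function $\mathbb E_{s,z}f(\tau,Z_\tau)$ is a classical solution of the homogeneous equation. The interior estimates and the monotone class theorem extend this to bounded Borel $f$.

Hence $u\in W^{1,2}_{q,\rm loc}(\mathcal C)$ and $(\partial_t+\mathcal L)u=-g$. The functions $u$ and $\partial u$, and therefore $g$, are locally Hölder continuous. The third fact gives $u\in C^{1,2}(\mathcal C)$. ∎

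## 7. Scope

We take the pre-default equation (3) as given and do not revisit its derivation from default times. The driver may depend on the delta, but not on $\partial_vu$. Condition (E4) is sufficient for irregular payoffs, and we do not claim that it is necessary. Theorem 1 contains the characterisation theorem of [BGK]. Theorem 3 does not contain their separate existence result for delta-free drivers, which asks less regularity of $F$ in $x$ and $y$ and needs no condition like (E4).
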